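\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\nb}{\bar{\mathfrak{n}}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\AV}{AV}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ex}{ex}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
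\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Contravariant pairings between arbitrary modules]{Contravariant pairings between arbitrary modules in general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the contravariant pairings between two finitely generated $Z(\g)$-finite modules in general position over a complex semisimple Lie algebra $\g$ are counted in category $\cO$. Replacing both modules by their Jacquet modules changes neither the number of pairings nor the dimension of any higher Tor group. The theorem covers all simple $\g$-modules, holonomic or not, at every infinitesimal character. We deduce it from a comparison theorem for the homology of an arbitrary spherical subalgebra. As applications, we obtain a B\'ezout formula for pairings, and show that a finite nonzero number of pairings between two simple modules forces both to be holonomic. We also extend Shapovalov's form and Kostant's criterion for Whittaker models to generic conjugates of all simple modules.
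\end{abstract}

\maketitle

\section{Introduction}

This paper reduces the problem of counting contravariant pairings between two modules in general position to category $\cO$. No Lie subalgebra is assumed to act locally finitely. We first recall where the problem comes from.

Let $\g=\nb\oplus\h\oplus\n$ be a complex semisimple Lie algebra with transpose antiautomorphism $\tau$. A \emph{contravariant pairing} between $\g$-modules $M$ and $M'$ is a bilinear map $M\times M'\to\C$ satisfying $\langle xv,v'\rangle=\langle v,\tau(x)v'\rangle$. Write $M^\tau$ for $M$ viewed as a right module through $\tau$, and put
\[
T_i(M,M')=\Tor_i^{U(\g)}(M^\tau,M').
\]
The contravariant pairings form the dual of $T_0(M,M')$. More generally $T_i(M,M')^*=\Ext^i_\g(M,M'^*)$, where $\g$ acts on the linear dual through $\tau$.

Several basic theorems are statements about these spaces. A Verma module has a unique pairing with itself, up to scalar \cite{Sh}. Casselman's subrepresentation theorem rests on the existence of a pairing between a Harish-Chandra module and a Verma module \cite{Ca}. Pairings with a nondegenerate Whittaker module are Kostant's Whittaker functionals \cite{Ko78}. Brown and Romanov showed that a simple nondegenerate Whittaker module has $|W|$ independent contravariant forms \cite{BR1}, and they classified the pairings between standard Whittaker modules and Verma modules at regular infinitesimal character \cite{BR2}. Each of these results uses a large subalgebra that acts locally finitely. An arbitrary simple module has no such subalgebra, and it need not even be holonomic \cite{St}.

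The number of pairings depends on the relative position of the two modules. For $a$ in the adjoint group $G$, let $M^a$ be the twist of $M$ by $a$. The \emph{Jacquet module} $J(M)$ is the sum of the generalized weight spaces in the $\nb$-adic completion of $M$. If $M$ is $Z(\g)$-finite, then $J(M)$ is a union of objects of the thick category $\cO'$, in which $\h$ is allowed to act non-semisimply. Below, \emph{generic} points are those outside a certain countable union of proper closed subvarieties (Section \ref{sec:generic}). Our main result is the following.

\begin{theorem*}[Theorem \ref{thm:pairings}]
Let $M$ and $M'$ be finitely generated $Z(\g)$-finite $\g$-modules. For each $i$, the dimension of $T_i(M^a,M'^b)$ has a constant value $p_i(M,M')\le\infty$ on a dense open subset of $G\times G$. For generic $(a,b)$,
\[
p_i(M,M')=\dim T_i\big(J(M^a),J(M'^b)\big).
\]
\end{theorem*}

Thus category $\cO$ plays for $\g$-modules the part that Schubert varieties play in the intersection theory of the flag variety. The theorem is the case $\g\subset\g\oplus\g$ of a result about spherical subalgebras.

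\begin{theorem*}[Theorem \ref{thm:spherical}]
Let $\kk\subset\g$ be a subalgebra with $\kk+\h+\n=\g$, and let $V$ be a finitely generated $Z(\g)$-finite module. For generic $g\in G$ and every $i$,
\[
\dim H_i(\kk,V^g)=\dim H_i(\kk,J(V^g)).
\]
The equality comes from an asymptotic expansion map over $\C((t))$, which is injective and has dense image.
\end{theorem*}

We draw five consequences. Write $p=p_0$.
\begin{enumerate}
\item If $p(M,M')\neq0$, then some Verma module pairs with generic conjugates of both modules. When the infinitesimal character has no integral roots, every $p_i(M,M')$ is given by an explicit B\'ezout formula (Corollary \ref{cor:bezout}).
\item For any two objects of the Mili\v ci\'c--Soergel category $\N$ of Whittaker modules \cite{MiS}, the comparison holds without twisting (Corollary \ref{cor:N}).
\item A generic conjugate of any simple module carries a nondegenerate symmetric contravariant form. It has a nondegenerate Whittaker functional exactly when its annihilator is a minimal primitive ideal (Theorem \ref{thm:simple}).
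\item Every holonomic module has the same numbers $p_i$, against all modules, as exactly one object of $\cO'$ (Theorem \ref{thm:numerical}).
\item If $M$ and $M'$ are simple and $p(M,M')\ne0$, then $p(M,M')$ is finite if and only if both modules are holonomic (Theorem \ref{thm:finite}).
\end{enumerate}

The proof degenerates $\kk$, as $t\to0$, to a subalgebra containing $\nb$. The difficulty is to show that no homology class is lost in the limit, in the way that $e^{-1/t}$ is lost in its asymptotic expansion. For a holonomic module the homology is finitely generated over $\C[[t]]$, and Krull's intersection theorem settles this. In general it is finitely generated only over a ring of differential operators, where that theorem fails. We prove a substitute (Theorem \ref{thm:krull}) using Gabber's involutivity theorem.

\begin{remark}
Jacquet modules are due to Casselman \cite{Ca}. Beilinson and Bernstein proved that $J(M^a)\neq0$ for general $a$ \cite{BB83}. Their theorem is recovered in Corollary \ref{cor:faithful}, and it is the only part of the comparison that (3) requires. Ginzburg studied $J$ on modules that are finite over $U(\nb)$ \cite{Gi}. Its relation to degenerations and to averaging functors is the subject of \cite{ENV,CGY}, and finiteness of $H_i(\kk,V^g)$ for Harish-Chandra modules is proved in \cite{AGKL}. The work closest to ours is that of Ben-Zvi and Ganev \cite{BZG}, who identify the associated graded at infinity of the $\mathcal D$-module of matrix coefficients with Beilinson--Bernstein localization. What we add is that nothing disappears in this passage to infinity, even for non-holonomic modules, and that Jacquet modules give the exact answer in every degree. For holonomic modules the argument uses only classical tools. We make no claim about modules in special position, where the comparison can fail (Remark \ref{rem:special}).
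\end{remark}

Sections \ref{sec:alg} and \ref{sec:geo} collect background on Jacquet modules, families of conjugates and localization. Section \ref{sec:krull} contains the intersection theorem, and is independent of Lie theory. In Section \ref{sec:homology} we compare the Lie algebra homology of a module with that of its Jacquet module, and in Section \ref{sec:pairings} we apply this to contravariant pairings. Sections \ref{sec:simple} and \ref{sec:holonomic} treat simple and holonomic modules.

\section*{Index of Notation}
\begin{itemize}[leftmargin=*]
\item $\bb=\h\oplus\n$, $\bar\bb=\h\oplus\nb$; $\Pi$ the simple roots; $W$ the Weyl group; $w\cdot\lambda=w(\lambda+\rho)-\rho$
\item $G\subset GL(\g)$ the adjoint group; $B$, $\bar B$, $N$ the subgroups with Lie algebras $\bb$, $\bar\bb$, $\n$
\item $\check\rho\in\h$ the element with $\alpha(\check\rho)=1$ for $\alpha\in\Pi$; $\g(j)$ the $j$-eigenspace of $\operatorname{ad}\check\rho$
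\item $\gamma(t)\in G$ the element acting on $\g(j)$ by $t^j$
\item $R=\C[[t]]$, $\K=\C((t))$; $\val$ the $t$-adic valuation
\item $M(\lambda)$, $L(\lambda)$ the Verma module and its simple quotient; $\chi^\lambda$ their infinitesimal character
\item $Q_\mu$ the generalized $\mu$-weight space of an $\h$-module $Q$
\item $\F$ the category of finitely generated modules that are $Z(\g)$-finite, meaning annihilated by an ideal of finite codimension in $Z(\g)$
\item $\N\subset\F$ the locally $U(\n)$-finite modules; $\cO'\subset\N$ those on which $\n$ is locally nilpotent
\item $X^\vee=\bigoplus_\mu X_\mu^*$ the duality on $\cO'$
\item dimensions lie in $\Z_{\ge0}\cup\{\infty\}$, and $0\cdot\infty=0$
\end{itemize}

\section{Algebraic Preliminaries}\label{sec:alg}

We work in the category $\F$, which contains all simple $\g$-modules. This section fixes the meaning of general position and constructs the Jacquet module of any object of $\F$.

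\subsection{Generic conjugates}\label{sec:generic}
For a field $F\supset\C$ and $g\in G(F)$, let $V^g$ be the space $F\otimes V$ with $x\in\g$ acting as $g(x)$. Then $(V^g)^{g'}=V^{gg'}$.

A module of countable dimension has the form $V=\C\otimes_kV_k$, where $k\subset\C$ is a countable algebraically closed field and $V_k$ is a module over the split form $\g_k$. We always choose $k$ so that all modules, maps and subalgebras under discussion are defined over it.

\begin{definition}
A point $g\in G(F)$ is \emph{generic} if evaluation $k[G]\to F$ is injective.
\end{definition}

The non-generic complex points form a countable union of proper closed subvarieties. For generic $g$, the module $V^g$ is obtained by extension of scalars from a single module over $k(G)$. So the dimensions of its homology groups, of their weight spaces, and of similar constructions are the same at all generic points. If $g\in G$ is generic, then so is $g\gamma(t)\in G(\K)$, as one sees by setting $t=1$.

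\subsection{Jacquet modules}
We use the Casselman--Osborne lemma \cite{CO}: for any $\g$-module $Q$, an element of $Z(\g)$ acts on $H_*(\nb,Q)$ as its Harish-Chandra projection to $U(\h)$. So if $Q$ is $Z(\g)$-finite, then $H_*(\nb,Q)$ is a finite sum of generalized weight spaces, and the weight $\lambda$ comes only from the summand of $Q$ with generalized infinitesimal character $\chi^\lambda$. If $E$ is finite-dimensional, then $E\otimes Q$ is again $Z(\g)$-finite \cite{Ko75}.

Let $V\in\F$. The $\h$-module $\nb^jV/\nb^{j+1}V$ is a quotient of $\nb^{\otimes j}\otimes V/\nb V$. Hence $V/\nb^jV$ is a finite sum of generalized weight spaces, and $(V/\nb^jV)_\mu$ is independent of $j$ for large $j$. Call this stable space $J(V)_\mu$.

\begin{definition}
The \emph{Jacquet module} and the \emph{completion} of $V$ are
\[
J(V)=\bigoplus_\mu J(V)_\mu\ \subset\ \widehat V=\varprojlim V/\nb^jV=\prod_\mu J(V)_\mu .
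\]
\end{definition}

By the Poincar\'e--Birkhoff--Witt theorem, $\g(i)\nb^jV\subset\nb^{j-i}V$ for $j\geq i$. So $\widehat V$ is a $\g$-module annihilated by $\Ann V$, and $J(V)$ is a submodule. The weights of $J(V)$ lie in finitely many sets $\lambda-\Z_{\ge0}\Pi$, so $J(V)$ is a union of objects of $\cO'$. It has countable dimension. It belongs to $\cO'$ if $V/\nb V$ is finite-dimensional, and $J(X)=X$ for $X\in\cO'$.

\begin{lemma}\label{lem:jacquet}
Let $V,V'\in\F$.
\begin{enumerate}[label=(\roman*)]
\item The maps $V\to\widehat V\leftarrow J(V)$ become isomorphisms modulo $\nb^j$, for every $j$.
\item If $\n$ acts locally nilpotently on a $\g$-module $X$, then $T_0(V,X)\cong T_0(J(V),X)$.
\item $H_*(\nb,E\otimes J(V))=H_*(\nb,E\otimes\widehat V)$ for every finite-dimensional module $E$.
\item $J(V\otimes V')=J(V)\otimes J(V')$ as $\g\oplus\g$-modules.
\end{enumerate}
\end{lemma}
\begin{proof}
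(i) Choose finitely many weight vectors $u$ spanning $\nb^j$. Computing in $V/\nb^lV$ for large $l$, the kernel of the surjection $J(V)_\mu\to(V/\nb^jV)_\mu$ is $\sum_uuJ(V)_{\mu-\operatorname{wt}u}$. Take the sum, or the product, over $\mu$.

(ii) The module $X$ has a presentation by direct sums of modules $U(\g)/U(\g)\n^j$, and $T_0(V,U(\g)/U(\g)\n^j)=V/\nb^jV$. Apply (i).

(iii) The two standard complexes are the sum and the product of the same weight subcomplexes. All but finitely many of these are acyclic, by the Casselman--Osborne lemma.

(iv) The system $V/\nb^jV\otimes V'/\nb^jV'$ is cofinal with the system defining the completion of $V\otimes V'$.
\end{proof}

Let $J(V)(j)$ be the sum of the $J(V)_\mu$ with $\lfloor\operatorname{Re}\mu(\check\rho)\rfloor=j$. This is a finite sum, it vanishes for large $j$, and $\g(i)J(V)(j)\subset J(V)(i+j)$. Denote by $v_j$ the component of degree $j$ of the image of $v\in V$ in $\widehat V$. The \emph{expansion map}
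\begin{equation}\label{eq:ex}
\ex:V^{\gamma(t)}\longrightarrow J(V)((t)),\qquad v\longmapsto\sum_jv_jt^{-j},
\end{equation}
extended $\K$-linearly, is a $\g$-morphism. Indeed, $x\in\g(i)$ acts on the source by $t^ix$, and $\ex(xv)=t^{-i}x\ex(v)$.

\subsection{Associated varieties}
The associated variety $\AV(V)\subset\g^*$ is the support of $\gr V$ for a good filtration. For $V\in\F$ it lies in the nilpotent cone. Following \cite{Lo}, we call $V\in\F$ \emph{holonomic} if $\AV(V)$ meets each nilpotent orbit in an isotropic subvariety. We say that $g\in G$ is \emph{transverse} for $V$ if
\[
\AV(V^g)\cap\nb^\perp\subset\{0\}.
\]
This is an open condition, and it implies that $V^g$ is finitely generated over $U(\nb)$.

\begin{lemma}\label{lem:kleiman}
Let $S$ and $S'$ be closed conical subsets of the nilpotent cone, each meeting every orbit $\mathbb O$ in dimension at most $\frac12\dim\mathbb O$. Then $S\cap gS'\subset\{0\}$ for $g$ in a dense open subset of $G$. In particular, a generic element is transverse for a holonomic module.
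\end{lemma}
\begin{proof}
By Kleiman's transversality theorem on each orbit, $S\cap gS'$ is finite for general $g$. It is also conical. For the last statement, use $\dim(\nb^\perp\cap\mathbb O)=\frac12\dim\mathbb O$ \cite[\S3.3]{CG}.
\end{proof}

\section{Geometric Preliminaries}\label{sec:geo}

The conjugates of a module form a $\mathcal D$-module on $G$. Here we describe it and recall what we need about localization. Standard facts on $\mathcal D$-modules can be found in \cite{HTT}.

\subsection{The connection on the family of conjugates}
Let $A$ be a commutative $k$-algebra, $g\in G(A)$, and $\partial$ a $k$-derivation of $A$. Put $\omega(\partial)=(\partial g)g^{-1}\in A\otimes_k\g_k$ and
\begin{equation}\label{eq:nabla}
\nabla_\partial=\partial\otimes1-\omega(\partial)\qquad\text{on }A\otimes_kV_k.
\end{equation}
The Maurer--Cartan equation gives $[\nabla_\partial,\nabla_{\partial'}]=\nabla_{[\partial,\partial']}$. For $x\in\g_k$ we have $\partial(g(x))=[\omega(\partial),g(x)]$, so $\nabla_\partial$ commutes with the twisted action of $\g_k$.

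For a subalgebra $\kk\subset\g$, let $h_i(\kk,V)$ be the dimension of $H_i(\kk,V^g)$ at generic points.

\begin{proposition}\label{prop:constant}
Let $V$ be finitely generated. There is a dense open subset of $G$ such that $\dim H_i(\kk,V^g)=h_i(\kk,V)$ at all of its points, with values in any field $F\supset\C$. If the open set
\[
\Omega=\{g:\AV(V^g)\cap\kk^\perp\subset\{0\}\}
\]
is nonempty, then it has this property, and $h_i(\kk,V)$ is finite.
\end{proposition}
\begin{proof}
Take $A=k[G]$ with its tautological point. Right-invariant vector fields act on $1\otimes V_k$ through $\g_k$, so $A\otimes_kV_k$ is finitely generated over the ring of differential operators on $G$. The standard complex of $\kk_k$ with these coefficients is therefore a complex of finitely generated $\mathcal D$-modules that are free over $A$. By generic freeness, applied to associated graded modules, its homology is flat over a dense open set. On that set homology commutes with every base change, which proves the first statement.

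A good filtration $V_\bullet$ of $V_k$ filters the complex by the subspaces $\bigwedge^i\kk_k\otimes A\otimes V_{m-i}$. The associated graded complex is the Koszul complex of $g(\kk)$ acting on $A\otimes\gr V_k$. Over $\Omega$ its homology is supported on the zero section. So over $\Omega$ the homology $\mathcal D$-modules are coherent over the structure sheaf, and hence locally free of finite rank.
\end{proof}

\subsection{Beilinson--Bernstein localization}
Let $\mathcal B=G/\bar B$. We index twisted differential operators $\mathcal D_\lambda$ so that the localization $\Delta_\lambda Q=\mathcal D_\lambda\otimes_{U(\g)}Q$ has fibre $\C_\lambda\otimes_{U(\bar\bb)}Q^g$ at $g\bar B$. It is a quotient of $\cO_{\mathcal B}\otimes Q$. On the open cell, which we identify with $N$, its $\mathcal D$-module structure is induced by \eqref{eq:nabla}.

Suppose that $\operatorname{Re}\langle\lambda+\rho,\alpha^\vee\rangle>0$ for all $\alpha\in\Pi$, and that $Q$ has infinitesimal character $\chi^\lambda$. Then the localization theorem gives
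\begin{equation}\label{eq:BB}
H_i(\nb,Q^g)_\lambda\cong\Tor_i^{\cO_{\mathcal B}}(\C_{g\bar B},\Delta_\lambda Q);
\end{equation}
see \cite{BB81} and \cite[Ch.~3, \S2]{Mi}.

\begin{lemma}\label{lem:vanishing}
Let $\lambda$ be as above, $V\in\F$, and $g\in G$ generic. Then $H_i(\nb,E\otimes V^g)_\lambda=0$ for all $i>0$ and all finite-dimensional modules $E$.
\end{lemma}
\begin{proof}
We have $E\otimes V^g\cong(E\otimes V)^g$. The module $E\otimes V$ has a finite filtration, defined over $k$, whose subquotients $Q$ have infinitesimal characters. Only those with character $\chi^\lambda$ contribute. For these, $\Delta_\lambda Q$ is defined over $k$, and $g\bar B$ lies over the generic point of $\mathcal B_k$. So the higher Tor groups in \eqref{eq:BB} vanish.
\end{proof}

\section{An intersection theorem for systems of Fuchsian type}\label{sec:krull}

In this section we prove the substitute for Krull's intersection theorem that non-holonomic modules require. The hypothesis is a symbolic form of the regular singularities of Kashiwara and Oshima \cite{KO}. The interpolating filtrations, and the use of involutivity to exclude slopes, come from the theory of microcharacteristic varieties \cite{La,KMF}. The homogenization argument follows \cite{ACG} and \cite[\S2.4]{MaS}. We give a complete proof in the form we need.

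Fix commuting derivations $\partial_1,\dots,\partial_n$ of the field $\C$. Extend them coefficientwise to $\K$, and put $\partial_0=t\,d/dt$. Let $\A$ be the ring of formal differential operators $\sum c_\alpha\partial^\alpha$, with $c_\alpha\in\K$ and $\alpha\in\Z_{\ge0}^{n+1}$, and let $\A^+$ be the subring with coefficients in $R$. For the order filtration, $\gr\A^+=R[\xi_0,\dots,\xi_n]$. So $\A^+$ is noetherian. Note also that $t\A^+=\A^+t$.

\begin{definition}
An operator in $\A^+$ of order $m$ is of \emph{Fuchsian type} if its principal symbol is congruent to $\xi_0^m$ modulo $t$.
\end{definition}

\begin{theorem}\label{thm:krull}
Let $H$ be a finitely generated $\A^+$-module in which every element is annihilated by an operator of Fuchsian type. Then $\bigcap_jt^jH=0$.
\end{theorem}

We use Gabber's theorem \cite{Ga} in the following form. Let $A$ be a $\Z$-filtered ring such that $\gr A$ is a commutative noetherian $\mathbb Q$-algebra, and let $Q$ be an $A$-module with a good filtration. Then the radical of $\Ann\gr Q$ is closed under the Poisson bracket.

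For a real number $s>0$ and nonzero $P=\sum c_\alpha\partial^\alpha\in\A$, put
\[
\deg_sP=\max_\alpha\big(|\alpha|-s\val c_\alpha\big),\qquad \sigma_s(P)=\sum\bar c_\alpha\,t^{\val c_\alpha}\xi^\alpha.
\]
The sum runs over those $\alpha$ attaining the maximum, and $\bar c_\alpha\in\C^\times$ is the leading coefficient of $c_\alpha$. Commutators lower $\deg_s$ by at least $1$. So $\sigma_s$ is multiplicative, and the associated graded ring is $\C[t^{\pm1},\xi]$. Put $\ini_sP=\sigma_s(P)|_{t=1}$.

Fix a left ideal $\I\subset\A$ containing an operator of Fuchsian type. Let $\I_d$ be its subspace of operators of order at most $d$, and let $\Lambda_s\subset\C^{n+1}$ be the common zero set of the $\ini_sP$ with $P\in\I$. Let $I_s\subset\C[\xi,z]$ be the homogeneous ideal whose part of degree $d$ is spanned by the forms $z^d(\ini_sP)(\xi/z)$ with $P\in\I_d$. We call these forms \emph{initial forms}. The zero set of $I_s$ meets $\{z=1\}$ in $\Lambda_s$.

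\begin{lemma}\label{lem:hilbert}
For every $s$ and $d$, we have $\dim_\C(I_s)_d=\dim_\K\I_d$.
\end{lemma}
\begin{proof}
The subspace $\I_d$ has Pl\"ucker coordinates $D_S$, indexed by sets $S$ of multi-indices. Choose $S$ maximizing $\sum_{\alpha\in S}|\alpha|-s\val D_S$. Then $\I_d$ has a basis $P_\alpha=\partial^\alpha+\sum_{\beta\notin S}c_{\alpha\beta}\partial^\beta$ with $\alpha\in S$, and Cramer's rule gives $\deg_sP_\alpha=|\alpha|$. So the $\ini_sP_\alpha$ are linearly independent. They also span, because $\ini_s(\sum c_\alpha P_\alpha)$ is the sum of the $\bar c_\alpha\ini_sP_\alpha$ over those $\alpha$ maximizing $|\alpha|-s\val c_\alpha$.
\end{proof}

\begin{lemma}\label{lem:cone}
Each $\Lambda_s$ is stable under multiplication by $\C^\times$.
\end{lemma}
\begin{proof}
If $s$ is irrational, every $\ini_sP$ is homogeneous. Suppose that $s=q/\ell$ with positive integers $q,\ell$. Let $Y\subset\C^\times\times\C^{n+1}$ be the zero set of the symbols $\sigma_s(P)$ with $P\in\I$. Its slice at $t=1$ is $\Lambda_s$, and it is stable under $(t,\xi)\mapsto(c^{-q}t,c^\ell\xi)$. So it suffices to show that $Y$ is stable under rescaling $t$ alone. An operator of Fuchsian type has symbol $\sigma_s=\xi_0^m$, so $\xi_0$ vanishes on $Y$.

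Let $\A'\subset\A$ be the subring with coefficients in $\C((t^\ell))$. On it $\deg_s$ is integer valued, $\gr\A'=\C[t^{\pm\ell},\xi]$, and $\{\xi_0,f\}=t\,\partial f/\partial t$. Give $Q=\A/\I$ the quotient filtration $Q_{\le r}$, $r\in\frac1\ell\Z$. Since
\[
\A_{\le r}=\bigoplus_{j=0}^{\ell-1}\A'_{\le\lfloor r+sj\rfloor}\,t^j,
\]
the $Q_{\le r}$ with $r\in\Z$ form a good filtration over $\A'$. The fractional steps give a finite filtration of its associated graded module, and the sum of the subquotients is $\C[t^{\pm1},\xi]/(\sigma_s(\I))$. So its support is $\pi(Y)$, where $\pi(t,\xi)=(t^\ell,\xi)$.

The ideal of $\pi(Y)$ contains $\xi_0$. By Gabber's theorem it is stable under $t\,\partial/\partial t$, so $\pi(Y)=\C^\times\times Y'$ for some $Y'$. The finitely many translates of $Y$ by $\ell$-th roots of unity in the variable $t$ then cover $\C^\times\times Y'$. Each irreducible component of $\C^\times\times Y'$ lies in one of these translates. It is stable under translation, so it lies in $Y$. Hence $Y=\C^\times\times Y'$.
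\end{proof}

\begin{lemma}\label{lem:constant}
The set $\Lambda_s$ does not depend on $s$.
\end{lemma}
\begin{proof}
We show that it is locally constant. Let $I_s^+$ be the ideal spanned by the parts of highest degree in $\xi$ of the homogeneous elements of $I_s$. Define $I_s^-$ in the same way with the parts of lowest degree. Both have the Hilbert function of $I_s$.

Initial forms are homogeneous for the grading by $|\alpha|$ modulo $s\Z$. A nonzero linear combination of initial forms of the same degree and class is again an initial form: multiply the operators by powers of $t$ to equalize $\deg_s$, and add. So $I_s^\pm$ is generated by the highest, or lowest, parts of the initial forms of finitely many operators $P_j\in\I$. For $s'$ slightly smaller than $s$, the polynomial $\ini_{s'}P_j$ is the highest part of $\ini_sP_j$. For $s'$ slightly larger it is the lowest part. Thus $I_{s'}\supset I_s^\pm$ for the appropriate sign, and equality holds by Lemma \ref{lem:hilbert}.

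By Lemma \ref{lem:cone}, the zero set of $I_s$ is stable under rescaling $\xi$ and $z$ separately. So the radical $\mathfrak r$ of $I_s$ is bihomogeneous. From $\mathfrak r^c\subset I_s\subset\mathfrak r$ we get $\mathfrak r^c\subset I_s^\pm\subset\mathfrak r$. Hence $\Lambda_{s'}=\Lambda_s$.
\end{proof}

\begin{proposition}\label{prop:unit}
If $\I$ also contains an element $1-tP$ with $P\in\A^+$, then $\I=\A$.
\end{proposition}
\begin{proof}
If $s$ exceeds the order of $P$, then $\ini_s(1-tP)=1$. By Lemma \ref{lem:constant}, every $\Lambda_s$ is empty.

Let $\gr\I\subset\K[\xi]$ be the ideal of principal symbols, and let $\bar I\subset\C[\xi]$ be the reduction of $\gr\I\cap R[\xi]$ modulo $t$. These two homogeneous ideals have the same Hilbert function. Lift finitely many homogeneous generators of $\bar I$ to operators in $\I$. For small $s$, the generators are the images of these operators under $\ini_s$. So $I_s\supset\bar I[z]$, and Lemma \ref{lem:hilbert} gives equality. Since $\Lambda_s$ is empty, $\bar I$ contains $1$. Therefore $\I_0\neq0$.
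\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:krull}]
The $t$-power torsion of $H$ is a finitely generated submodule, so $t^cH$ is torsion-free for some $c$. It follows that $t$ is bijective on the submodule $H_\infty=\bigcap_jt^jH$. Let $u\in H_\infty$. The increasing chain $\A^+t^{-j}u=t^{-j}\A^+u$ in $H_\infty$ stabilizes, so $u=tPu$ for some $P\in\A^+$. Now $H_\infty$ is an $\A$-module, and Proposition \ref{prop:unit} applies to the annihilator of $u$. Hence $u=0$.
\end{proof}

\section{Lie algebra homology of Jacquet modules}\label{sec:homology}

In this section we compare the homology of a module with that of its Jacquet module, first for $\nb$ and then for any spherical subalgebra.

\begin{proposition}\label{prop:n-homology}
Let $V\in\F$, and let $g\in G$ be generic or transverse for $V$. Then $V^g\to\widehat{V^g}$ induces an isomorphism on $H_*(\nb,-)$.
\end{proposition}
\begin{proof}
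Suppose first that $g$ is transverse. Then $V^g$ has a finite resolution by finitely generated projective $U(\nb)$-modules. Completion is exact on finitely generated $U(\nb)$-modules, by the Artin--Rees lemma \cite[\S0.6]{Wa}. So we need only consider $U(\nb)$ itself. Its completion is the product of its graded pieces, and both have homology $\C$, in degree zero.

Now let $g$ be generic, and let $Q$ be the two-term complex $V^g\to\widehat{V^g}$. Its hyperhomology $H_*(\nb,Q)$ has finitely many weights. Suppose that it is nonzero, and let $\mu$ be a maximal weight. Choose a dominant integral weight $\nu$ so large that $\lambda=\mu+\nu$ satisfies $\operatorname{Re}\langle\lambda+\rho,\alpha^\vee\rangle>0$ for $\alpha\in\Pi$.

The module $E=L(\nu)$ has a $\bar\bb$-stable flag with quotients $\C_{\nu'}$, where $\nu'\le\nu$ and $\nu$ occurs once. We have
\[
H_*(\nb,\C_{\nu'}\otimes Q)_\lambda=H_*(\nb,Q)_{\mu+\nu-\nu'},
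\]
and this vanishes for $\nu'\neq\nu$. Hence $H_*(\nb,E\otimes Q)_\lambda\cong H_*(\nb,Q)_\mu\ne0$.

We obtain a contradiction by showing that
\[
H_i(\nb,E\otimes V^g)_\lambda\longrightarrow H_i(\nb,E\otimes\widehat{V^g})_\lambda
\]
is bijective for all $i$. For $i=0$ this follows from Lemma \ref{lem:jacquet}(i), since a power of $\nb$ annihilates $E$. For $i>0$ the source vanishes by Lemma \ref{lem:vanishing}. By Lemma \ref{lem:jacquet}(iii), the target is $H_i(\nb,X)_\lambda$, where $X$ is the summand of $E\otimes J(V^g)$ with generalized infinitesimal character $\chi^\lambda$. Every weight of $X$ lies below an element of $W\cdot\lambda$. Since $\operatorname{Re}(\lambda+\rho)$ is dominant, $X$ has no weight greater than $\lambda$. So $(\bigwedge^i\nb\otimes X)_\lambda=0$ for $i>0$.
\end{proof}

\begin{theorem}\label{thm:spherical}
Let $\kk\subset\g$ be a subalgebra with $\kk+\bb=\g$. Let $V\in\F$, and let $g\in G$ be generic or transverse for $V$. For every $i$, the expansion map \eqref{eq:ex} induces an injection
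\[
H_i\big(\kk,V^{g\gamma(t)}\big)\longrightarrow H_i\big(\kk,J(V^g)\big)((t))
\]
with $t$-adically dense image. Consequently $h_i(\kk,V)=\dim H_i(\kk,J(V^g))$.
\end{theorem}
\begin{proof}
Put $J=J(V^g)$. Choose a basis $\kappa_1,\dots,\kappa_l$ of $\kk_k$ whose lowest components, for the grading $\g=\bigoplus\g(j)$, are linearly independent. Let $d_1,\dots,d_l$ be the degrees of these components. The elements $\tilde\kappa_j=t^{-d_j}\gamma(t)\kappa_j$ form a $\C[t]$-basis of the Lie algebra
\[
\mathfrak K=\g[t]\cap\gamma(t)\,\kk[t,t^{-1}].
\]
Its reduction $\kk_0=\mathfrak K/t\mathfrak K\subset\g$ is spanned by the lowest components of the elements of $\kk$. Since $\kk+\bb=\g$, we have $\nb\subset\kk_0$.

For a $\g[t]$-module $Q$, let $C(Q)=\bigwedge^\bullet_{\C[t]}\mathfrak K\otimes_{\C[t]}Q$ be the standard complex. We study the map
\[
C=C(R\otimes V^g)\longrightarrow\widehat C=C\big(\widehat{V^g}[[t]]\big).
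\]
Identifying $\kappa_j$ with $\gamma(t)\kappa_j$, we see that $C[t^{-1}]$ is the standard complex of $\kk$ with coefficients in $V^{g\gamma(t)}$.

\emph{Step 1: reduction modulo $t$.} For any $\g$-module $Q$, the Hochschild--Serre spectral sequence of the subalgebra $\nb\subset\kk_0$ converges to $H_*(\kk_0,Q)$, and its first page consists of the groups $H_*(\nb,\bigwedge^j(\kk_0/\nb)\otimes Q)$. The $\nb$-modules $\bigwedge^j(\kk_0/\nb)$ are iterated extensions of trivial modules. So by Proposition \ref{prop:n-homology}, the map $C/tC\to\widehat C/t\widehat C$ is a quasi-isomorphism. Neither complex has $t$-torsion. Hence $t$ acts bijectively on the homology of the cone of $C\to\widehat C$.

\emph{Step 2: the homology of $\widehat C$.} Give $t$ degree $1$, and give $\g(j)$ and $J(j)$ degree $-j$. The $\tilde\kappa_j$ are homogeneous, so $C(J[t])$ is a direct sum of subcomplexes $C(J[t])_d$. These vanish for $d\ll0$, and $\widehat C$ is their product. Put $H_{i,d}=H_i(C(J[t])_d)$, so that $H_i(\widehat C)=\prod_dH_{i,d}$.

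By the spectral sequence of Step 1 and the Casselman--Osborne lemma, $H_*(\kk_0,J)$ is concentrated in finitely many degrees. So $t:H_{i,d}\to H_{i,d+1}$ is bijective for large $d$. Setting $t=1$ identifies the direct limit of these maps with $E_i=H_i(\kk,J)$.

Send a homogeneous chain $c$ of degree $d$ to $t^d\,c|_{t=1}$. This defines a chain map $\widehat C\to\bigwedge^\bullet\kk\otimes J((t))$, whose composite with $C\to\widehat C$ is induced by $\ex$. By the preceding paragraph it gives an isomorphism
\[
H_i(\widehat C)[t^{-1}]\cong E_i((t)),
\]
under which the image of $H_i(\widehat C)$ lies in $t^{-m}E_i[[t]]$ for some $m$.

\emph{Step 3: $\bigcap_jt^jH_i(C)=0$.} Filter $C$ by a good filtration of $V$, as in Proposition \ref{prop:constant}. Then $\gr C$ is the Koszul complex of $\tilde\kappa_1,\dots,\tilde\kappa_l$ acting on $R\otimes\gr V^g$, and $\gr H_i(C)$ is a subquotient of $H_i(\gr C)$. So $\gr H_i(C)$ is a finitely generated graded $R\otimes S(\g)$-module, whose support meets $\{t=0\}$ inside
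\begin{equation}\label{eq:support}
\AV(V^g)\cap\kk_0^\perp\ \subset\ \AV(V^g)\cap\nb^\perp .
\end{equation}

If $g$ is transverse, this set is contained in $\{0\}$. By Nakayama's lemma in each degree, $H_i(C)$ is finitely generated over $R$, and the claim follows.

Suppose that $g$ is generic. Evaluation at $g$ embeds $k(G)$ in $\C$. Choose a transcendence basis $y_1,\dots,y_n$ of $k(G)$ over $k$, where $n=\dim\g$, and extend it to a transcendence basis of $\C$. The partial derivatives $\partial_j=\partial/\partial y_j$ are commuting $k$-derivations of $\C$. They form a basis of the rational vector fields on $G$, so the elements $\omega_j=(\partial_jg)g^{-1}$ form a basis of $\g$. Let $\A^+$ be the ring of Section \ref{sec:krull} for these derivations.

Apply \eqref{eq:nabla} to the point $g\gamma(t)\in G(\K)$. We get commuting operators
\[
\nabla_0=t\tfrac{d}{dt}\otimes1-g(\check\rho),\qquad\nabla_j=\partial_j\otimes1-\omega_j\quad(1\le j\le n)
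\]
on $V^{g\gamma(t)}=\K\otimes_kV_k$. They commute with the action of $\kk_k$, and they preserve each $t^mR\otimes_kV_k$. So $C$ is a filtered complex of $\A^+$-modules. On $\gr C$, the symbol $\xi_j$ acts as the element $-g^{-1}(\omega_j)$ of $\g$, and $\xi_0$ acts as $-\check\rho$. Since the $\omega_j$ span $\g$, the module $H_i(C)$ is finitely generated over $\A^+$, and its filtration is good.

The Killing form identifies $\nb^\perp$ with $\bar\bb$, whose nilpotent elements form $\nb$. So $\check\rho$ vanishes on the set \eqref{eq:support}. Thus $\xi_0$ vanishes on the part of the characteristic variety of $H_i(C)$ where $t=0$. The same is then true for each cyclic submodule $\A^+u$. By the Nullstellensatz, a power of $\xi_0$ lies in $\gr(\Ann u)+(t)$. This says that $u$ is annihilated by an operator of Fuchsian type. The claim follows from Theorem \ref{thm:krull}.

\emph{Step 4: conclusion.} By Step 1, the kernel and cokernel of $H_i(C)\to H_i(\widehat C)$ are $t$-divisible. The kernel is therefore zero, by Step 3. Divisibility of the cokernel means that $H_i(\widehat C)=H_i(C)+t^jH_i(\widehat C)$ for all $j$. Inverting $t$ and using Step 2, we obtain injectivity and density.

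A finite-dimensional $\K$-subspace of $E_i((t))$ is closed. So a dense subspace has dimension $\dim E_i$, whether this is finite or infinite. It remains to see that the source has dimension $h_i(\kk,V)$. If $g$ is generic, so is $g\gamma(t)$. If $g$ is transverse, then $\AV(V^g)$ meets the annihilator of the fibre of $\mathfrak K$ at most in $0$ at $t=0$, and hence at all but finitely many values of $t$. So $g\gamma(t)$ is a $\K$-point of the set $\Omega$ of Proposition \ref{prop:constant}.
\end{proof}

\section{Contravariant pairings of arbitrary modules}\label{sec:pairings}

In this section we prove the main theorem and derive bounds and formulas for the number of pairings.

Let $\theta=-\tau$, an automorphism of $\g$, and let $\kk=\{(x,\theta x):x\in\g\}\subset\g\oplus\g$. Since $\theta$ exchanges $\n$ and $\nb$, we have $\kk+(\bb\oplus\bb)=\g\oplus\g$. Moreover
\[
T_i(M,M')=H_i(\kk,M\otimes M').
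\]
For $c\in G$, the pair $(c,\theta c\theta)$ normalizes $\kk$. Hence
\begin{equation}\label{eq:move}
T_i(M^c,M'^{\,\theta c\theta})\cong T_i(M,M').
\end{equation}

\begin{definition}
For $M,M'\in\F$, let $p_i(M,M')=\dim T_i(M^a,M'^b)$, where $(a,b)$ is generic in $G\times G$. We write $p=p_0$.
\end{definition}

By \eqref{eq:move}, we also have $p_i(M,M')=\dim T_i(M^a,M')$ for generic $a$.

\begin{theorem}\label{thm:pairings}
Let $M,M'\in\F$ and $i\geq0$.
\begin{enumerate}[label=(\roman*)]
\item The equality $\dim T_i(M^a,M'^b)=p_i(M,M')$ holds on a dense open subset of $G\times G$. It holds whenever $\AV(M^a)\cap\tau\AV(M'^b)\subset\{0\}$, and in that case $p_i(M,M')$ is finite.
\item If $(a,b)$ is generic, or if $a$ and $b$ are transverse for $M$ and $M'$ respectively, then
\[
p_i(M,M')=\dim T_i\big(J(M^a),J(M'^b)\big).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Proposition \ref{prop:constant} and Theorem \ref{thm:spherical} to the $\g\oplus\g$-module $M\otimes M'$, and use Lemma \ref{lem:jacquet}(iv).
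\end{proof}

\begin{corollary}\label{cor:N}
If $M,M'\in\N$, then $\dim T_i(M,M')=\dim T_i(J(M),J(M'))<\infty$ for all $i$. In particular, the space of contravariant pairings between $M$ and $M'$ has the same dimension as $\Hom_\g(J(M),J(M')^\vee)$.
\end{corollary}
\begin{proof}
An object of $\N$ has an $\n$-stable good filtration. So its associated variety consists of nilpotent elements of $\n^\perp$, and lies in $\bb^\perp$. Both parts of Theorem \ref{thm:pairings} therefore apply with $a=b=1$.
\end{proof}

The next corollary is the theorem of Beilinson and Bernstein \cite{BB83}.

\begin{corollary}\label{cor:faithful}
If $M\in\F$ is nonzero and $a$ is generic, then $J(M^a)$ has a simple highest weight quotient.
\end{corollary}
\begin{proof}
Let $M'=U(\g)/U(\g)\Ann_{Z(\g)}M$. Since $\tau$ fixes $Z(\g)$, we have $T_0(M^a,M')\cong M\neq0$. By Theorem \ref{thm:pairings}, $J(M^a)\ne0$, so $H_0(\nb,M^a)\ne0$. Then $(M^a)^*$ contains a highest weight vector, and hence a simple submodule $L(\lambda)$. By Lemma \ref{lem:jacquet}(ii) and the self-duality of $L(\lambda)$,
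\begin{equation}\label{eq:top}
T_0(M^a,L(\lambda))^*=\Hom_\g(J(M^a),L(\lambda)),
\end{equation}
and the left side is nonzero.
\end{proof}

\begin{remark}\label{rem:special}
Some condition on position is needed. If $M$ is a simple nondegenerate Whittaker module for $\nb$ in place of $\n$, then $J(M)=0$. But $T_0(M,M')\neq0$ for the module $M'$ in the last proof.
\end{remark}

Put $e_\lambda(M)=\dim H_0(\nb,M^a)_\lambda$ for generic $a$. This number is nonzero exactly when $p(M,M(\lambda))\ne0$. If $M$ has a regular infinitesimal character, then $\h$ acts semisimply on $H_0(\nb,M^a)$ by the Casselman--Osborne lemma, and $e_\lambda(M)=p(M,M(\lambda))$.

\begin{corollary}\label{cor:bezout}
Let $M,M'\in\F$. Then
\[
\sum_\lambda p(M,L(\lambda))\,p(M',L(\lambda))\ \le\ p(M,M')\ \le\ \sum_\lambda e_\lambda(M)\,e_\lambda(M').
\]
If both modules have infinitesimal character $\chi^\lambda$, and $\langle\lambda,\alpha^\vee\rangle\notin\Z$ for every root $\alpha$, then
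\[
p_i(M,M')=\binom{\dim\h}{i}\sum_{w\in W}p(M,M(w\cdot\lambda))\,p(M',M(w\cdot\lambda)).
\]
\end{corollary}
\begin{proof}
Put $X=J(M^a)$ and $X'=J(M'^b)$ for generic $(a,b)$, so that $p_i(M,M')=\dim T_i(X,X')$.

By \eqref{eq:top}, $X$ surjects onto $\bigoplus L(\lambda)^{\oplus m_\lambda}$ for any finite $m_\lambda\le p(M,L(\lambda))$, and similarly for $X'$. The functor $T_0$ is right exact, and $\dim T_0(L(\lambda),L(\mu))=\delta_{\lambda\mu}$. This gives the lower bound.

Choose complements $S_\mu$ to $(\nb X)_\mu$ in $X_\mu$, and similarly $S'_\mu$. They have dimensions $e_\mu(M)$ and $e_\mu(M')$. In $T_0(X,X')$, the image of $X_\mu\otimes X'_\nu$ vanishes for $\mu\ne\nu$. For $y\in\nb$, the relation $yv\otimes v'=v\otimes\tau(y)v'$ and its mirror image move a tensor to higher weight. By descending induction, the images of the $S_\mu\otimes S'_\mu$ span $T_0(X,X')$. This gives the upper bound.

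Under the last hypothesis, the weights $w\cdot\lambda$ are pairwise incongruent modulo the root lattice, and the $M(w\cdot\lambda)$ are simple \cite[Ch.~3--4]{Hu}. The module $X$ is generated by the spaces $X_{w\cdot\lambda}\cong H_0(\nb,M^a)_{w\cdot\lambda}$, which consist of highest weight vectors. Hence $X=\bigoplus_wM(w\cdot\lambda)\otimes X_{w\cdot\lambda}$, and similarly for $X'$. Finally,
\[
T_i(M(\mu),M(\nu))=\Tor_i^{U(\bar\bb)}(\C_\mu,M(\nu))=\Tor_i^{U(\h)}(\C_\mu,\C_\nu)
\]
has dimension $\binom{\dim\h}{i}\delta_{\mu\nu}$.
\end{proof}

For example, a simple nondegenerate Whittaker module pairs exactly once with each $M(w\cdot\lambda)$ \cite{BR2}. For $\lambda$ as above, the formula then gives $|W|$ pairings of that module with itself, in agreement with \cite{BR1}.

\section{Shapovalov forms and Whittaker models of simple modules}\label{sec:simple}

In this section we use the expansion map to carry forms and functionals from highest weight modules to arbitrary simple modules. Fix a character $\eta$ of $\n$ that is nonzero on every simple root space. A \emph{Whittaker functional} on $V$ is a linear form $f$ with $f(\tau(x)v)=\eta(x)f(v)$ for $x\in\n$.

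\begin{theorem}\label{thm:simple}
Let $M$ be a simple $\g$-module with infinitesimal character $\chi$, and let $a\in G$ be generic.
\begin{enumerate}[label=(\roman*)]
\item $M^a$ carries a nondegenerate symmetric contravariant form.
\item $M^a$ has a nonzero Whittaker functional if and only if $\Ann M=U(\g)\ker\chi$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Corollary \ref{cor:faithful}, $J(M^a)$ has a quotient $L=L(\lambda)$. Composing with \eqref{eq:ex} gives a $\K$-linear $\g$-morphism $\phi:M^{a\gamma(t)}\to L((t))$. The module $M^a$ surjects onto $J(M^a)_\lambda$, and the top graded piece of $L$ is its highest weight line. So for some $v\in M^a$, the leading coefficient of $\phi(v)$ is a highest weight vector.

(i) Pull back the Shapovalov form of $L$ along $\phi$. We get a symmetric contravariant $\K$-valued form on $M^{a\gamma(t)}$, and it is nonzero on $(v,v)$. Since $a\gamma(t)$ is generic, a nonzero symmetric contravariant form exists at every generic point, in particular on $M^a$. Its radical is a proper submodule, and hence zero.

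(ii) A nonzero Whittaker functional generates a Whittaker submodule of $(M^a)^*$ with infinitesimal character $\chi$. Its annihilator is $U(\g)\ker\chi$ by \cite[Thm.~3.9]{Ko78}, and it contains $\tau(\Ann M)$. This proves one implication.

Conversely, suppose that $\Ann M=U(\g)\ker\chi$. The pairing between the simple modules $M^a$ and $L$ is nondegenerate, so $L$ has the same annihilator. The Gelfand--Kirillov dimension of $L$ is half that of $U(\g)/\Ann L$ \cite[Kap.~10]{Ja}, so it equals $\dim\n$. A proper quotient of a Verma module has smaller dimension, so $L=M(\lambda)$. This module is free of rank one over $U(\nb)$, so it has a Whittaker functional that is nonzero on the highest weight vector. Its pullback along $\phi$ is nonzero on $v$, and we conclude as in (i).
\end{proof}

\section{Holonomic modules}\label{sec:holonomic}

In this section we show that the numbers $p_i$ attach a unique object of $\cO'$ to each holonomic module, and that their finiteness detects holonomicity.

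\begin{theorem}\label{thm:numerical}
Let $M$ be holonomic. Up to isomorphism there is exactly one $X\in\cO'$ such that $p_i(M,M')=p_i(X,M')$ for all $i$ and all $M'\in\F$. It is isomorphic to $J(M^a)$ for every transverse $a$.
\end{theorem}
\begin{proof}
In an abelian category with finite-dimensional morphism spaces, an object $X$ is determined by the numbers $\dim\Hom(X,Y)$ \cite{Bo}. Let $a$ be transverse, and put $X=J(M^a)\in\cO'$. For $Y\in\cO'$, Theorem \ref{thm:pairings} with $b=1$ gives
\[
p(M,Y)=\dim\Hom_\g(X,Y^\vee)=p(X,Y).
\]
This proves uniqueness, and it shows that $X$ does not depend on $a$. Applied to $X$ in place of $M$, it shows that $J(X^a)\cong X$ whenever $a$ is transverse for $X$. Generic elements are transverse for both $M$ and $X$, by Lemma \ref{lem:kleiman}. So for generic $(a,b)$, both $p_i(M,M')$ and $p_i(X,M')$ equal $\dim T_i(X,J(M'^b))$.
\end{proof}

\begin{lemma}\label{lem:holonomic}
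Let $M$ be simple. Suppose that, for some $\lambda$, the stalk of $\Delta_\lambda M$ at the generic point of $\mathcal B$ has a nonzero quotient $\mathcal D$-module of finite dimension over $\C(\mathcal B)$. Then $M$ is holonomic.
\end{lemma}
\begin{proof}
The image $\mathcal E$ of $\Delta_\lambda M$ in this quotient is a coherent $\mathcal D_\lambda$-module, torsion-free and of finite generic rank. It is a connection on a dense affine open set, and it embeds in the direct image of that connection. So $\mathcal E$ is holonomic. The map $M\to\Gamma(\mathcal B,\mathcal E)$ is nonzero, and hence injective.

The moment map $\Phi:T^*\mathcal B\to\g^*$ is proper, and $\gr\Gamma(\mathcal E)\subset\Gamma(\gr\mathcal E)$ for a good filtration. So $\AV(M)$ lies in the image under $\Phi$ of the characteristic variety of $\mathcal E$, which is Lagrangian. The fibres of $\Phi$ are isotropic \cite[\S3.3]{CG}. Therefore, on any subvariety lying over an orbit $\mathbb O$, the symplectic form is generically the pullback of the form on $\mathbb O$; compare the appendix of \cite{Lo}. It follows that $\AV(M)\cap\mathbb O$ is isotropic.
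\end{proof}

\begin{theorem}\label{thm:finite}
Let $M$ and $M'$ be simple modules with $p(M,M')\neq0$. Then $p(M,M')$ is finite if and only if $M$ and $M'$ are both holonomic. In particular, a simple module $M$ is holonomic if and only if $p(M,M)<\infty$.
\end{theorem}
\begin{proof}
If both modules are holonomic, finiteness follows from Lemma \ref{lem:kleiman} and Theorem \ref{thm:pairings}(i).

Suppose that $0<p(M,M')<\infty$. By symmetry it suffices to show that $M$ is holonomic. Fix a generic $b$, put $X=J(M'^b)$, and enlarge $k$ so that $b$ and $X$ are defined over it. By Theorem \ref{thm:pairings} and Lemma \ref{lem:jacquet}(ii),
\[
\dim T_0(M^a,X)=p(M,M')\qquad\text{for generic }a.
\]
We have $X^\beta\cong X$ for $\beta\in B$: exponentiate the action of $\n$, and rescale the generalized weight spaces. By \eqref{eq:move}, the dimension of $T_0(M^a,X)$ depends only on $a\bar B$. So if $u\in N(F)$ is the tautological point over $F=\C(N)=\C(\mathcal B)$, then $T=T_0(M^u,X)$ has dimension $p(M,M')$ over $F$. It carries the connection induced by \eqref{eq:nabla}.

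Choose $x_0\in X$ such that $M^u\otimes x_0$ has nonzero image in $T$. The finite-dimensional module $U(\bb)x_0$ has a complete $\bb$-stable flag. Consider the first step of this flag whose tensor product with $M^u$ has nonzero image. It provides $x\in X$ and a character $\lambda$ of $\bb$ such that $M^u\otimes x$ has nonzero image, while $M^u\otimes(y-\lambda(y))x$ has zero image for all $y\in\bb$. The image of $M^u\otimes x$ is then a nonzero finite-dimensional quotient of $\C_\lambda\otimes_{U(\bar\bb)}M^u$, compatible with the connection. The latter space is the generic stalk of $\Delta_\lambda M$. By Lemma \ref{lem:holonomic}, $M$ is holonomic.

For the last statement, note that $p(M,M)\ne0$ by Corollaries \ref{cor:faithful} and \ref{cor:bezout}.
\end{proof}

\end{document}
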